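\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\V{{\mathcal V}}
\def\e{\epsilon}
\def\geq{\geqslant}
\def\leq{\leqslant}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A Torelli theorem for nodal curves on $K3$ surfaces]{Degeneration of periods and a Torelli theorem for nodal curves on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moduli map sending a nodal curve on a polarized $K3$ surface $(S,H)$ of genus $p$ to its normalization. For curves in $|H|$ of geometric genus $g\geq 13$, we prove that this map is birational onto its image for every $p\geq g$. No smaller bound works for all $p$, and we decide birationality whenever $g\neq 12$. For curves in $|mH|$, with $m(p-1)\geq 13$, we prove birationality on a component of the universal Severi variety for all $g\geq13$. The surface is recovered from the cubic condition on periods, which we analyse by degeneration to an elliptic $K3$ surface.
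\end{abstract}

\maketitle

\section{Introduction}

Let $\K_p$ be the moduli stack of complex $K3$ surfaces $S$ with a primitive ample class $H$ such that $H^2=2p-2$, where $p\geq3$. Curves in $|mH|$ have arithmetic genus $p(m)=m^2(p-1)+1$. The \emph{universal Severi variety} $\V_{m,\delta}\to\K_p$ parametrizes pairs $(S,C)$, where $C\in|mH|$ is irreducible, with $\delta$ nodes and no other singularity. It is smooth of dimension $19+g$, where $g=p(m)-\delta$. For $g\geq2$, normalization defines the \emph{moduli map}
\[
\psi_{m,\delta}:\V_{m,\delta}\longrightarrow\M_g .
\]
For dimension reasons, it can be generically finite only if $g\geq 11$.

The case of smooth hyperplane sections is classical. The map $\psi_{1,0}$ is generically finite for $p=11$ and $p\geq13$, and has positive dimensional fibers for $p=12$ (see \cite{MM,Mu}). Ciliberto, Lopez and Miranda proved that it is birational onto its image for $p=11$ and $p\geq13$ \cite[Thm.~5]{CLM}. Explicit reconstructions of $S$ from $C$ are given in \cite{Mu11,ABS,Fe,CLW}. The last two papers allow singular curves, but they start from $C$ itself rather than from its normalization.

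For $\delta>0$, the results in the literature concern the rank of $\psi_{m,\delta}$. Dominance for $m=1$ and $g<p\leq 11$ is proved in \cite{FKPS}. Kemeny \cite{Ke} and Ciliberto, Flamini, Galati and Knutsen \cite{CFGK1} proved generic finiteness on one component in a wide range. When $m=1$, this holds for $g\geq15$, and Kemeny's bound is $12$, $13$ or $15$ according to the class of $p$ modulo $6$. A cohomological proof for $g\geq15$, and of dominance for $g\leq7$, is given in \cite[Thm.~1.3]{CFGK2}. These arguments do not bound the degree of the moduli map. Our main result computes it.

\begin{thm}\label{thm:main}
Assume $m(p-1)\geq13$ and $g=p(m)-\delta\geq13$. Then $\V_{m,\delta}$ has an irreducible component $\V$ with the following properties.
\begin{itemize}
\item[(a)] The restriction of $\psi_{m,\delta}$ to $\V$ is birational onto its image.
\item[(b)] Let $(S,C)\in\V$ be very general and let $C'$ be an irreducible nodal curve on any projective $K3$ surface $S'$. Then every birational map $C\dashrightarrow C'$ is induced by a dominant rational map $S\dashrightarrow S'$. The latter is an isomorphism if the class of $C'$ is primitive.
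\end{itemize}
\end{thm}

Bruno and Lelli-Chiesa \cite[Cor.~1.4]{BL} proved that $\V_{1,\delta}$ is irreducible for $g\geq4$ and $p\geq5$. We use this only to state the next result for $\V_{1,\delta}$ rather than for one of its components.

\begin{thm}\label{thm:prim}
Let $m=1$ and $2\leq g=p-\delta$, with $g\neq12$. Then $\psi_{1,\delta}$ is birational onto its image if and only if $g\geq13$ or $g=p=11$.
\end{thm}

Because of the case $g=p=12$, the bound $g\geq13$ is the best one valid for all $p$. We expect birationality also for $g=12<p$, but we do not prove it.

To compute a degree by specialization, one usually has to control the limits of all the surfaces containing a given curve. We avoid this as follows. The Severi varieties of the individual surfaces foliate $\V$, and the periods satisfy the cubic condition of Donagi and Markman \cite{DM} along the leaves. A second family of $K3$ surfaces would give a second foliation of this kind, and we prove that there is none. In \S\ref{S:rigid} we show that this property persists when a node is smoothed, so that it suffices to treat $g=13$. In \S\ref{S:ell} we expand the periods near a curve with elliptic tails on an elliptic $K3$ surface, and deduce the theorems from Proposition \ref{prop:key}. The latter reduces to an interpolation problem on $\PP^1$, which is solved in \S\ref{S:proof}.

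The degeneration is that of Bryan and Leung \cite{BrL}. The use of unramified stable maps with rational tails follows \cite{BHT,Ke}. The idea of recovering a surface from the null foliation of a $2$-form on a family of curves is taken from Hurtubise \cite{Hu}.

\subsubsection*{{\bf Terminology and conventions}} The ground field is $\CC$. Local arguments on stacks are made on \'etale charts. An \emph{octic} is a polynomial in $t$ of degree at most $8$. A prime on a function denotes its derivative in $t$, and $t_{ij}=t_i-t_j$.

\section{The cubic condition and rigid components}\label{S:rigid}

\subsection{Rigid components}
Let $\varphi:X\to S$ be an unramified map from a connected nodal curve of arithmetic genus $g$, with $\varphi_*X\in|mH|$. A symplectic form $\Omega$ on $S$ identifies the normal bundle of $\varphi$ with $\omega_X$. The deformation space of $(S,\varphi)$ has dimension at least $20+\chi(\omega_X)=19+g$ and is supported over $\K_p$. Hence such maps form a stack which is smooth over $\K_p$, with relative tangent space $H^0(\omega_X)$.

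Let $\V$ be a component of $\V_{m,\delta}$, with $g\geq3$, and let $\EE$ be the Hodge bundle of the family of normalizations. A \emph{system} is a rational homomorphism $\zeta:\EE\to\T_\V$, defined on some generically finite cover of $\V$. A local symplectic basis of homology gives a period matrix $(\tau_{ij})$ and normalized differentials. We denote their images under $\zeta$ by $\zeta_1,\dots,\zeta_g$. We call $\zeta$ \emph{symmetric} if $\zeta_k\tau_{ij}$ is symmetric in $i,j,k$. Equivalently, the trilinear form $\langle\omega',\nabla_{\zeta(\omega)}\omega''\rangle$ on $\EE$ is symmetric, where $\nabla$ is the Gauss--Manin connection.

A local choice of $\Omega$ over $\K_p$ gives the \emph{standard system} $\xi:\EE\simeq\T_{\V/\K_p}$. It is symmetric and $[\xi_j,\xi_k]=0$ (cf.~\cite{DM}). Indeed, on a fiber of $\V\to\K_p$, integration of $\varphi^*\Omega$ over the cycles of the basis gives closed $1$-forms. These are the coframe $\vartheta_j$ dual to the $\xi_j$, and the forms $\sum_j\tau_{ij}\vartheta_j$.

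\begin{definition}
A symmetric system $\zeta$ is \emph{admissible} if one of the following conditions holds in every local symplectic basis, for suitable functions $\nu_j$:
\begin{align}
[\zeta_j,\zeta_k]&=\nu_j\zeta_k-\nu_k\zeta_j,\tag{A}\\
[\xi_j,\zeta_k]+[\zeta_j,\xi_k]&=\nu_j\xi_k-\nu_k\xi_j.\tag{B}
\end{align}
We call $\V$ \emph{rigid} if every admissible system is a multiple of $\xi$ by a function.
\end{definition}

Condition (A) is preserved when $\zeta$ is multiplied by a function. Its linearization (B) is preserved when a multiple of $\xi$ is added to $\zeta$, and does not depend on the choice of $\Omega$. Moreover, (A) is automatic if $\zeta$ has rank one. So a vector field killing all $\tau_{ij}$ produces an admissible system of rank one. It follows that \emph{the period map of a rigid component is generically immersive}.

\begin{lemma}\label{lem:corr}
Let $\V$ be rigid, let $(S,C)\in\V$ be very general and let $\varphi:X\to S$ be the normalization of $C$. Let $\varphi':X\to S'$ be the normalization of a nodal curve on a projective $K3$ surface. Then $\varphi$ and $\varphi'$ factor through a map $X\to\Sigma$, where $\Sigma$ is a smooth projective surface with $p_g(\Sigma)=1$ and the morphisms $\pi:\Sigma\to S$, $\pi':\Sigma\to S'$ are \'etale along the image of $X$. The general deformation of $\varphi$ in $S$ also factors through $\pi$.
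\end{lemma}

\begin{proof}
The pairs $(S',\varphi')$ form countably many families $\V'$, each of dimension at most $19+g=\dim\psi_{m,\delta}(\V)$. Hence $(\varphi,\varphi')$ is a very general point of a component $\Gamma$ of some $\V\times_{\M_g}\V'$, where $\V'$ is a component of a universal Severi variety and both projections of $\Gamma$ are dominant and generically finite. The standard system $\xi'$ of $\V'$ is admissible on $\V$, so $\xi'=u\xi$. As the $\xi'_k$ commute, $\xi_ku=0$ for all $k$.

Let $V$ be the component through our point of the fiber of $\Gamma\to\K_p$. Then $S'$ and $u$ are constant on $V$, and we rescale $\Omega'$ so that $u=1$. On the universal curve $\mathcal X\to V$, the form $\varphi^*\Omega-\varphi'^*\Omega'$ kills vertical vectors. It is thus the pull-back of a $2$-form $\vartheta$ on $V$.

If a tangent vector to $V$ corresponds to a differential vanishing at $x\in X$, its lifts at $x$ are mapped by $d\varphi$ and $d\varphi'$ to vectors tangent to the image curves. So $\vartheta$ vanishes on every hyperplane $H^0(\omega_X(-x))$. Since $g\geq3$, this forces $\vartheta=0$.

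The maps $\varphi,\varphi'$ are submersions on $\mathcal X$, because $\omega_X$ is globally generated. We have just shown that their differentials have the same kernel. Hence the image of $\mathcal X$ in $S\times S'$ is a surface. Let $\Sigma$ be a resolution of its closure. The general fiber $X$ lifts to $\Sigma$, and $\pi,\pi'$ are \'etale along its image $\tilde C$. Thus $K_\Sigma\cdot\tilde C=0$ and $\tilde C^2\geq2g-2>0$. By the Hodge index theorem, the nonempty system $|K_\Sigma|$ has no moving part.
\end{proof}

\subsection{Specialization of systems}
Let $M$ be a partial compactification of $\V$ by unramified maps, and let $D\subset M$ be a smooth divisor with algebraic local equation $q$. Let $\T$ be either $\T_M$ or $\T_M(-\log D)$. On each cover we choose a divisor over $D$, still called $D$. A system is \emph{regular} if it extends to a homomorphism $\EE\to\T$ at the general point of $D$. If $\zeta_k$ and $\zeta_k\log q$ are regular, $\zeta_k$ restricts to a vector field $\bar\zeta_k$ on $D$, and this restriction respects brackets.

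\begin{lemma}\label{lem:spec}
Let $I$ be a set of at least two indices. Assume that:
\begin{itemize}
\item[(i)] $\xi$ is regular and, for $k\in I$, the $\xi_k\log q$ vanish on $D$ and the $\bar\xi_k$ are independent;
\item[(ii)] for each regular symmetric $\zeta$, the $\zeta_k\log q$ with $k\in I$ are regular, and $\zeta$ vanishes along $D$ as soon as $\bar\zeta_k=0$ for all $k\in I$.
\end{itemize}
If $\V$ is not rigid, there is a regular symmetric $\zeta$ such that $(\bar\zeta_k)_{k\in I}$ satisfies {\rm (A)} or {\rm (B)} and is not a multiple of $(\bar\xi_k)_{k\in I}$.
\end{lemma}

\begin{proof}
Let $\zeta^0$ be admissible and not a multiple of $\xi$. The regular systems in the span of $\xi$ and $\zeta^0$ form a free module over the local ring of $D$, with a basis $\xi,\zeta$. By (ii), $\bar\zeta$ is not a multiple of $\bar\xi$. We may assume $\zeta^0=u\xi+q^n\zeta$, with $n\in\mathbb Q$.

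If $\zeta^0$ satisfies (B), so does $q^n\zeta$. We divide by $q^n$ and restrict to $D$; by (i), $\bar\zeta$ satisfies (B).

If $\zeta^0$ satisfies (A), after rescaling it and changing $\zeta$ we may assume that either $\zeta^0=\xi+q^n\zeta$ with $n>0$, or $\zeta^0=\zeta$. In the first case the $\nu_j$ are $O(q^n)$, and the coefficient of $q^n$ in (A) is (B) for $\bar\zeta$. In the second case, if $\bar\zeta$ has rank at least two, the $\nu_j$ are regular and (A) restricts to $D$. If $\bar\zeta$ has rank one, (A) is automatic.
\end{proof}

\begin{prop}\label{prop:ind}
Let $\V\subset\V_{m,\delta}$ be rigid, with $\delta>0$ and $g\geq7$, and assume that its general normalization has gonality at least $4$. Then a component $\V^+\subset\V_{m,\delta-1}$ obtained from $\V$ by smoothing one node is rigid and has the same property on the gonality.
\end{prop}

\begin{proof}
The assertion on the gonality follows by semicontinuity. Let $D$ be the boundary divisor of $\V^+$ parametrizing the maps $X/(x\sim y)\to S$, where $x,y$ lie over the chosen node. It is a cover of $\V$, and the smoothing parameter of the node is a reduced equation for it. Extend a symplectic basis of $X$ by a pair of index $0$, whose first cycle is the vanishing cycle. Then $\tau_{00}-(2\pi\sqrt{-1})^{-1}\log q$ and all other periods are holomorphic. Moreover, for $j,k\geq1$, the derivative of $\tau_{jk}$ with respect to the plumbing parameter is a fixed nonzero multiple of
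\[
\omega_j(x)\omega_k(y)+\omega_j(y)\omega_k(x),
\]
where the $\omega_j$ are the normalized differentials of $X$ (see \cite[Ch.~III]{Fay} and \cite{Ya}).

We claim that the $d\tau_{jk}$, with $j,k\geq1$, span the cotangent space of $M$ at a general point of $D$. They span that of $D$, since $\V$ is rigid. By Petri's theorem, some quadric $(Q^{jk})$ contains the canonical model of $X$ but not the line $\overline{xy}$. Then $\sum Q^{jk}d\tau_{jk}$ is a nonzero multiple of $dq$, which proves the claim.

We apply Lemma \ref{lem:spec} with $\T=\T_M$ and $I=\{1,\dots,g\}$. If $\zeta$ is regular and symmetric, then $\zeta_k\tau_{00}=\zeta_0\tau_{0k}$ is regular for $k\in I$, and so is $\zeta_k\log q$. If all $\bar\zeta_k$ vanish, then $\zeta_0\tau_{jk}=\zeta_j\tau_{0k}$ vanishes on $D$, and so does $\zeta_0$ by the claim. This is (ii). For (i), note that $\xi_0$ is transversal to $D$, and choose $q$ with $\xi_0q=1$ on $D$. Then $\xi_0\xi_kq=\xi_k\xi_0q$ vanishes on $D$, so $\xi_kq=O(q^2)$.

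The system constructed in Lemma \ref{lem:spec} does not depend on the symplectic basis of $X$. If $\V^+$ were not rigid, its restriction would therefore contradict the rigidity of $\V$.
\end{proof}

\section{Degeneration to elliptic $K3$ surfaces}\label{S:ell}

In \S\S\ref{ss:limit}--\ref{ss:tech} we assume either $g=13$ and $m(p-1)\geq13$, or $g=11$, $m=1$ and $p\geq13$.

\subsection{The limit curves}\label{ss:limit}
Let $S_0$ be the $K3$ surface
\[
y^2=x^3+a(t)x+b(t),\qquad \deg a=8,\quad\deg b=12,
\]
with $a,b$ general. Denote by $\sigma$ its section and by $F$ a fiber. The class $H=\sigma+pF$ is ample, and these surfaces form a divisor $\K^0\subset\K_p$. We let $a$ vary in a five-dimensional slice transversal to the orbits of $\mathrm{GL}_2$, so that $(a,b)$ are local coordinates on $\K^0$. Near $\sigma$ we use the coordinate $z$ given by $x=\wp(z)$, $dz=dx/2y$, and we take $\Omega=dt\wedge dz$.

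There are $24$ nodal fibers. If one of them has its node at $t=s$, $x=\gamma$, then
\begin{equation}\label{eq:node}
a(s)=-3\gamma^2\neq0,\qquad b(s)=2\gamma^3,\qquad \lambda:=b'(s)+\gamma a'(s)\neq0 .
\end{equation}

Take $n=mp-g\geq m$ copies of the normalization of a nodal fiber $t=s_1$. Join them in a chain, gluing consecutive copies at points lying on different branches of the node. Attach a copy of $\sigma$ to each of the first $m$. We call the $m$-th copy of $\sigma$ the \emph{spine}, and the union of the other components the \emph{tree}. Finally, attach to the spine $g$ general fibers $F_i=\{t=t_i\}$, the \emph{tails}. Put $\mu_1=p-g$.

If $g=13$ and $p\in\{12,13\}$, we modify the construction. We take $n=mp-14$, and attach to the spine a second tree, consisting of the normalization of another nodal fiber $t=s_2$. In this case we put $\mu_1=p-14$ and $\mu_2=1$. The index $l$ always runs over the trees, and $\gamma_l,\lambda_l$ are as in \eqref{eq:node}. Note that
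\begin{equation}\label{eq:mu}
\mu_l\neq0,\quad\text{and}\quad\mu_1\neq-1\ \text{ if there is only one tree.}
\end{equation}

We obtain an unramified map of genus $g$ and class $mH$. Let $M$ be its deformation space. The period $\e=(2\pi\sqrt{-1})^{-1}\int_F\Omega$ is a local equation of $\K^0$, and $D=\{\e=0\}\subset M$ has coordinates $(a,b,t_1,\dots,t_g)$.

\begin{lemma}\label{lem:smooth}
The smoothing parameter of each node is $\e$ times a unit. The general point of $M$ is the normalization of a nodal curve, and has gonality at least $4$.
\end{lemma}

\begin{proof}
Every node cuts off a subcurve not containing the spine, of class $j\sigma+kF$ say. Let $\Omega=dT\wedge dZ$ near the image of the node. Since $\int_H\Omega=0$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\oint Z\,dT=\int_{j\sigma+kF}\Omega=2\pi\sqrt{-1}\,(k-jp)\,\e,
\end{equation}
the first integral being over the vanishing cycle. Expanding $T$ and $Z$ on the neck $u_1u_2=q$, one sees that this integral is $q$ times a unit, because the two branches are transversal. The integer $k-jp$ equals $\mu_l$ for a whole tree. All other classes are multiples of $F$, $\sigma$ or $\sigma+F$. So $k-jp$ never vanishes.

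The general map in $M$ thus has smooth source. It is birational onto its image, as $F_1$ has multiplicity one in the limit. Its stable limit is a \emph{flag curve}, i.e., a rational curve with $g$ elliptic tails, so it satisfies the Brill--Noether theorem \cite{EH}. Finally, on a very general $K3$ surface, a general member of a maximal equigeneric family of positive genus is nodal if its normalization has no $g^1_3$ \cite[Thm.~B]{DS}.
\end{proof}

We denote by $\V^0$ the component of the universal Severi variety determined by $M$.

\subsection{Expansions along $D$}\label{ss:tech}
On a cubic $y^2=x^3+ax+b$, let $\alpha=[dz]$ and $\eta=[x\,dz]$. Their cup product is a constant, which we normalize to $1$. Define $1$-forms $\rho,\kappa$ on the $(a,b)$-plane by the first line below. The Gauss--Manin connection is then given by the second:
\begin{equation}\label{eq:GM}
\begin{aligned}
da&=4a\rho+6b\kappa,& db&=6b\rho-\tfrac43a^2\kappa,\\
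\nabla\alpha&=-\rho\alpha+\kappa\eta,&\nabla\eta&=\rho\eta+\tfrac13a\kappa\alpha .
\end{aligned}
\end{equation}

Choose a local retraction of $\K_p$ onto $\K^0$ whose fibers are tangent to the class $\sigma+(2-p)F\in H^\perp\subset H^1(\Omega^1_{S_0})\simeq H^1(\T_{S_0})$. This class is represented by the Hamiltonian vector fields of the logarithms of its transition functions. As local equations of the divisor we take $1$ on the affine Weierstrass surface $U$, and $z$ near $\sigma$; near $t=\infty$ we take the same functions multiplied by powers of $t$. Hence $\Omega$ extends to first order, and so does the map $t$ from a neighborhood of the whole of $\sigma$ to $\PP^1$.

We extend $\Omega$ further in any way. Since $\sigma$ contracts to a rational double point, $\O$ and $\O(F)$ have no $H^1$ near $\sigma$. So the first order extension of $t$ lifts to a holomorphic map $T$ to $\PP^1$, defined near $\sigma$ in the total space. Over $\mathbb A^1$, complete it to coordinates with $\Omega=dT\wedge dZ$. For fixed $(a,b)$ and modulo $\e^3$, the surface over $\mathbb A^1$ is then obtained by gluing this chart to the trivial deformation of $U$ via
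\begin{equation}\label{eq:glue}
T=t+c\,\e/z+\e^2T_2(t,z),\qquad Z=z+\e^2Z_2(t,z),
\end{equation}
where $c$ is a constant.

Let $X$ be a curve parametrized by $M$. On a neck adjacent to the spine we may use the coordinates $T-t_0$ and $w=\e/(T-t_0)$, where $t_0$ is a function on $M$, determined up to $O(\e)$. Filling in the disc with coordinate $w$ closes up the corresponding tree or tail to a compact curve, in a flat family over $M$.

A tree gives a curve of genus zero. It has a unique function $1/w+O(w)$ with a single pole. Then $\tilde T=t_0+\e(1/w+O(w))$ is a coordinate on the sphere formed by the spine and the tree. If there is a second tree, we repeat this step starting from $\tilde T$.

We then close up the tails using $\tilde T$ in place of $T$. We get elliptic curves
\[
E_i:\ y^2=x^3+a_ix+b_i,\qquad dz_i=dx/2y,
\]
with origin $z_i=0$ at $w_i=0$, where $w_i=\e/(\tilde T-t_i)$. The condition $z_i=w_i+O(w_i^3)$ determines $t_i,a_i,b_i$ as holomorphic functions on $M$. This remains true if $F_i$ is a nodal fiber not used for a tree. We take $(\e,a,b,t_1,\dots,t_g)$ as coordinates on $M$.

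For a polynomial $\beta$ of degree at most $12$, set
\[
K_\beta(t,s)=\frac{\beta'(t)}{t-s}-\frac{6\beta(t)}{(t-s)^2}-\frac{\beta''(t)}{22}
=-\frac{6\beta(s)}{(t-s)^2}-\frac{5\beta'(s)}{t-s}+\text{(an octic)}.
\]
The second equality is checked on the powers of $t-s$. If $\beta$ has twelve simple roots $r_k$, then
\begin{equation}\label{eq:12}
\textstyle\sum_{k\neq i}K_\beta(r_i,r_k)=\big(\frac12-\frac{11}{22}\big)\beta''(r_i)=0 .
\end{equation}

\begin{lemma}\label{lem:exp}
One has $z_i=w_i+\e\,O(w_i^3)$ and
\[
a_i=a(t_i)+\e^2\Psi_i+O(\e^3),\qquad b_i=b(t_i)+O(\e^2),
\]
where
\[
\Psi_i=\sum_{k\neq i}K_b(t_i,t_k)+\Phi(t_i)+a^*(t_i),\qquad \Phi(t)=-5\sum_l\frac{\mu_l\lambda_l}{t-s_l},
\]
and $a^*$ is an octic independent of $i$.
\end{lemma}

\begin{proof}
We fix $(a,b)$. At first, we define $t_i,a_i,b_i$ by means of $T$ instead of $\tilde T$.

\emph{The spine.} On each neck adjacent to the spine, write $Z=Z^-(w)+Z^+(T-t_0)$, with $Z^-(0)=0$. By \eqref{eq:stokes}, the linear coefficient of $Z^-$ is $1$ for a tail and $\mu_l$ for a tree. Hence $Z=\e\phi(T)+O(\e^2)$ along the spine, where
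\[
\phi(t)=\sum_k\frac1{t-t_k}+\sum_l\frac{\mu_l}{t-s_l}+\phi^0(t)
\]
and $\phi^0$ is entire. For two choices of the $t_k$ and $s_l$, the difference of the forms $\phi\,dt$ is a section of the normal bundle $\omega_\sigma$ which is regular at infinity. So $\phi^0$ does not depend on these choices. Let $\phi_i,\phi_i'$ be the value and the derivative of $\phi-1/(t-t_i)$ at $t_i$.

\emph{The tails.} On $U$, the $i$-th tail is given by $t=t_i+\e h_1+\e^2h_2$, with $h_1,h_2$ holomorphic on $F_i\cap U$. By \eqref{eq:glue},
\begin{equation}\label{eq:w}
1/w_i=c/z+h_1+\e(h_2+T_2)\quad\text{mod }\e^2 .
\end{equation}
For $\e=0$ we have $z_i=z$, whence $h_1=(1-c)/z+O(z)$. No function on $F_i$ has a single simple pole. Therefore $c=1$, $h_1=0$, and $w_i=z_i$ for $\e=0$. This is the first assertion.

Modulo $\e^3$, the disc completing $E_i$ has coordinate
\[
Z^-=Z-Z^+(\e/w_i)=z-\e\phi_i-\e^2\phi_i'/z+\e^2(Z_2+\mathrm{const}).
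\]
So, modulo $\e^2$, we have $z_i=z-\e\phi_i$ and $1/w_i=1/z+\e(\phi_i/z^2+O(z))$. By \eqref{eq:w}, $h_2=\phi_ix+h^0$, where $h^0$ is determined by $h^0+T_2=O(z)$.

The constants in $Z^-$ only translate the origin of $E_i$. Thus $(a_i,b_i)$ equals $(a(t_i),b(t_i))$ modulo $\e^2$, and the effects of the terms of order $\e^2$ add up. The term $\phi_ix$ of $h_2$ adds $\e^2\phi_i(a'x^2+b'x)$ to the cubic, so it changes $a_i$ by $\e^2\phi_ib'$. The term $-\e^2\phi'_i/z$ of $Z^-$ turns the holomorphic form into $(1+\e^2\phi_i'x)\,dz$, so it changes $a_i$ by $6\e^2\phi'_ib$, by \eqref{eq:GM}. The effects of $h^0$, $T_2$, $Z_2$ and $\phi^0$ depend only on $t_i$. The coefficient of $\e^2$ in $a_i$ is therefore the value at $t=t_i$ of
\begin{equation}\label{eq:pre}
\sum_{k\neq i}K_b(t,t_k)+\sum_l\mu_lK_b(t,s_l)+\chi(t),
\end{equation}
where $\chi$ is independent of $i$, of the $t_k$ and of the choice of the nodal fibers $s_l$. The function $\chi$ is holomorphic off the $s_l$. As these can be chosen differently, $\chi$ is entire.

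\emph{The trees.} Consider the component of a tree which meets the spine, and drop the index $l$. Its affine part has coordinate $u=-y/(x-\gamma)=1/z+\gamma z+O(z^3)$. As in \eqref{eq:w}, for $\e=0$ the function $1/w-1/z$ extends holomorphically to this affine line. Since $z=\mu w+O(w^2)$, it equals $(\mu-1)u$ up to a constant. Hence $\mu u=1/w+\mathrm{const}+\mu\gamma w+O(w^2)$, and
\[
\tilde T=T+\e^2v(T)+O(\e^3),\qquad v(t)=\sum_l\frac{\mu_l\gamma_l}{t-s_l}.
\]
Passing from $T$ to $\tilde T$ moves $t_i$ by $\e^2v(t_i)$ and multiplies $a_i$ by $1+4\e^2v'(t_i)$. So $\Psi_i$ is obtained by adding $4v'a-va'$ to \eqref{eq:pre}. By \eqref{eq:node}, the polar part of the sum at $s$ is
\[
-\mu\,\frac{6b(s)+4\gamma a(s)}{(t-s)^2}-5\mu\,\frac{b'(s)+\gamma a'(s)}{t-s}=-\frac{5\mu\lambda}{t-s}.
\]
This proves the formula, with $a^*$ an entire function.

\emph{The point at infinity.} A projective change of $\tilde T$ changes $w_i$ by an affine map with constant term $O(\e)$. Since $z_i=w_i+\e O(w_i^3)$, the point $t_i$ and the tensor $a_i\partial_t^{\otimes4}$ are unchanged modulo $\e^3$. Hence $\Psi_i=O(t_i^8)$ for $t_i\to\infty$, and $a^*$ is an octic.
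\end{proof}

We identify $H^1(X)$ with $\bigoplus H^1(E_i)$, which has basis $\alpha_i,\eta_i$. The leading term in the next lemma is classical \cite[Ch.~III]{Fay}, but we need the order of the error.

\begin{lemma}\label{lem:per}
The Hodge bundle on $M$ has a basis $\omega_k=\alpha_k+\sum_iP_{ik}\eta_i$, where $P$ is holomorphic and symmetric, $P_{kk}=O(\e^5)$, and $P_{ik}=\e^2/t_{ik}^2+O(\e^5)$ for $i\neq k$.
\end{lemma}

\begin{proof}
The limit curve is of compact type, so only the estimates need a proof. The spherical part of $X$ overlaps the tails along annuli $r<|w_i|<2r$, with $r$ fixed. Any holomorphic function on the disc $|w_i|<2r$ is a function on the whole spherical part. In particular $z_k$ is one, and near $t_i$ it equals $\e/(\tilde T-t_k)+O(\e^4)$. On the $i$-th annulus, up to a constant and $O(\e^5)$, it is
\[
\textstyle\sum_{n=1}^3(-1)^n(\e/t_{ik})^{n+1}w_i^{-n}.
\]
Replacing $w_i^{-1},w_i^{-2},w_i^{-3}$ by $-\int\wp\,dz_i$, $\wp$, $-\frac12d\wp/dz_i$ gives a multivalued function $h_i$ on $E_i-\{0\}$, with $[dh_i]=\e^2\eta_i/t_{ik}^2$. We have $z_i=w_i+\e O(w_i^3)$. So, up to a constant and $O(\e^5)$, the difference $h_i-z_k$ is a function $r_i=\e^2O(w_i^3)+\e^3O(w_i)$, holomorphic on the disc. On the other annuli $w_i$ is $O(\e)$ and has oscillation $O(\e^2)$, so $r_i$ has oscillation $O(\e^5)$ there.

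Take $z_k$ on the $k$-th tail, $z_k+\sum_{i\neq k} r_i$ on the spherical part, and $h_i$ on the other tails. These functions match up to constants and $O(\e^5)$. Patching them and differentiating gives a closed form of class $\alpha_k+\sum_{i\neq k}\e^2\eta_i/t_{ik}^2$, whose $(0,1)$-part has $L^2$-norm $O(\e^5)$. This class is thus within $O(\e^5)$ of $H^{1,0}(X)$ in the Hodge norm, which converges to that of $\bigoplus H^1(E_i)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:prim}}
The essential step is the following statement, to which \S\ref{S:proof} is devoted.

\begin{prop}\label{prop:key}
If $g=13$, the component $\V^0$ is rigid.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\V$ be obtained from the component $\V^0$ of genus $13$ by smoothing $g-13$ nodes, one at a time. It is rigid by Lemma \ref{lem:smooth} and Propositions \ref{prop:key} and \ref{prop:ind}. We claim that the map $\pi:\Sigma\to S$ of Lemma \ref{lem:corr} is birational.

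Let $k\subset K$ be algebraic closures of the function fields of $\K_p$ and $\V$. At the generic point we have $k(S)\subset k(\Sigma)\subset K(C)$. The closure of $\V$ in the relative linear system $|mH|$ contains the divisors given by $D$. Choose a valuation of $K$ centered at the generic one, and let $k_0\subset K_0$ be the residue fields. Since $F_1$ is a reduced component of the limit of $C$, it defines a valuation of $K(C)$ with residue field $K_0(F_1)$. As $t_1$ is transcendental over $k_0$, this induces on $k(S)$ the valuation defined by $S_0$.

Take a semistable model of $\Sigma$ mapping to the family of $K3$ surfaces. Consider the components of its special fiber which dominate $S_0$. Their degrees over $S_0$ add up to $d=\deg\pi$. Each has $p_g\geq1$, and their geometric genera add up to at most $p_g(\Sigma)=1$. So there is only one such component $\Sigma_0$, and it has $p_g=1$. By uniqueness it is the center of our valuation, so
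\[
k_0(S_0)=k_0(t_1)(F_1)\subset k_0(\Sigma_0)\subset K_0(F_1).
\]
Hence $\Sigma_0$ is birational to the pull-back of $S_0\to\PP^1$ by a cover of $\PP^1$ of degree $d$. Such a surface has $\chi(\O)=2d$, whence $p_g\geq2d-1$. Therefore $d=1$.

For (a), apply Lemma \ref{lem:corr} to a second point $(S',C')\in\V$ of the same fiber. Both $\pi$ and $\pi'$ are birational, so $(S,C)\simeq(S',C')$.

For (b), the required map is $\pi'\pi^{-1}$, which is regular along $C$. Assume that $C'$ is primitive. The surface $S'$ is very general, so all members of $|C'|$ are integral. If $\pi'\pi^{-1}$ had a point of indeterminacy, the total transform of a general member of $|C|$ through it would push forward to a non-integral member of $|C'|$. So $\pi'\pi^{-1}$ is a dominant morphism of $K3$ surfaces, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
Birationality follows from Theorem \ref{thm:main} and \cite{BL} if $g\geq13$ and $p\geq14$, and from \cite{CLM} if $g=p\in\{11,13\}$. The fibers have positive dimension if $g\leq10$. The same holds for $(p,g)=(12,11)$, by semicontinuity of the fiber dimension of the map $(S,C)\mapsto [C]\in\overline\M_{12}$. It remains to treat $g=11$ and $p\geq13$. We show that the degree is then at least $12$. Here there is one tree, with $\mu=p-11\geq2$.

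Call \emph{model} the curve obtained by attaching the $E_i$ to $\PP^1$ via $z_i(t-t_i)=\e$. It is unaffected by projective changes of $t$ and by the rescaling $(\e,a_i,b_i)\mapsto(\e/r,r^4a_i,r^6b_i)$. Modulo these, $(\e,t_i,a_i,b_i)$ are plumbing coordinates on the blow-up of the deformation space of a flag curve along the locus of flag curves.

Lemma \ref{lem:per} also holds for models. For $i\ne j$, it shows that the leading term of $\tau_{ij}$ is a constant times $\e^2/(\pi_i\pi_jt_{ij}^2)$, where $\pi_i$ is a period of $\alpha_i$. So the functions $\tau_{ii}$, $\tau_{ij}/\tau_{12}$ and $\sqrt{\tau_{12}}$ immerse our chart of the blow-up. It also shows that they agree modulo $\e^3$ on $X$ and on the model with the same parameters. Thus, modulo $\e^3$, the moduli map is given by Lemma \ref{lem:exp}.

Let $f=\prod(t-t_i)$. The $a_i$ are the values of an octic if and only if $r_h=\sum_ih(t_i)a_i/f'(t_i)$ vanishes for $h=1,t$. Use $r_h/\e^2$ as coordinates in place of $r_h$. The moduli map remains holomorphic along $D$, and it pulls back $\e$ to an equation of $D$. So it suffices to find twelve points of $D$, with the same image, at which its restriction to $D$ is \'etale onto $\{\e=0\}$.

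This restriction records the $t_i$, the octic $a$, the class of $b$ modulo $f$, and the $r_h/\e^2$. Write $b=b_0+f\ell$, with $b_0$ general and $\deg\ell\leq1$. By \eqref{eq:12} applied to $f\ell$, and the residue theorem,
\[
r_h/\e^2=\mathrm{const}+5\Big(\ell h'-\ell'h+\mu\lambda\frac{h(s)}{f(s)}\Big).
\]
When $a$ is scaled to $0$, the point $s$ becomes a root of $b$ and $\lambda$ becomes $b'(s)$. In this limit, the bracket vanishes for all $h$ exactly when
\[
\ell(s)=0,\qquad b_0(s)=0,\qquad(\mu-1)\ell'=-\mu\, b_0'(s)/f(s).
\]
These equations have twelve reduced solutions $(\ell,s)$, and in each of them $s$ is a simple root of $b$. They persist for small general $a$, which concludes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{S:proof}

Now $g=13$, and we work near a general point of $D$. Put
\[
f=\textstyle\prod_i(t-t_i),\qquad f_k=f/(t-t_k),\qquad J=8ab'-12a'b,\qquad L_ua=ua'-4u'a .
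\]
If $u\partial_t$ is a \emph{global} vector field on $\PP^1$, i.e., $\deg u\leq2$, then $L_ua$ is an octic.

\subsection{An interpolation problem}
Let $\varpi_i=dt/(t-t_i)^2$. If $u$ is a collection of $1$-jets $(u_i,u_i')$ of vector fields at the points $t_i$, the sum of the residues of $u\varpi_i\varpi_j$ is
\[
\langle u,ij\rangle=\frac{u_i'+u_j'}{t_{ij}^2}-2\,\frac{u_i-u_j}{t_{ij}^3}.
\]

\begin{lemma}\label{lem:jets}
For each $k$, let $u_k$ be a collection of $1$-jets $(u_{ki},u'_{ki})$ at the points $t_i\neq t_k$. Assume that $C_{ijk}=\langle u_k,ij\rangle$ is symmetric in the distinct indices $i,j,k$. Then there are linear polynomials $e_i$ such that, up to a global vector field depending on $k$, the jet of $u_k$ at $t_i$ is that of $(e_i-e_k)/(t-t_k)^2$.
\end{lemma}

\begin{proof}
Jets of this form give $C_{ijk}=\sum_n\Res_{t_n}e_n\partial_t^{\otimes2}\varpi_i\varpi_j\varpi_k$, which is symmetric. The forms $\varpi_2,\varpi_3$ have independent $1$-jets at each $t_k$ with $k\geq4$. Subtracting such a solution, with $e_1=e_2=0$, we may therefore assume that all $C_{12k}$ and $C_{13k}$ vanish. The products $\varpi_2\varpi_k$ $(k\geq3)$ and $\varpi_3\varpi_k$ $(k\geq4)$ span the quadratic differentials with at most double poles at $t_2,\dots,t_g$. Hence $u_1$ is global by Serre duality, and all $C_{1jk}$ vanish.

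Move $t_1$ to infinity, rescaling the $\varpi_k$ and $u_k$ accordingly. Subtract from each $u_k$ a global field so that its jet at $t_1$ is zero. Then $C_{1jk}=0$ means $u'_{kj}=0$. Consequently
\[
t_{ij}^3C_{ijk}+t_{jn}^3C_{jnk}+t_{ni}^3C_{nik}=0
\]
for any four distinct indices other than $1$. For a fixed set of four indices, this is a skew-symmetric system of four equations in four unknowns, with Pfaffian $\pm3\prod_{i<j} t_{ij}\neq0$. So all $C_{ijk}$ vanish and all $u_k$ are global.
\end{proof}

By \eqref{eq:node}, a variation $\beta$ of $b$ with $a$ fixed induces the variations
\begin{equation}\label{eq:var}
\dot s_l=-\beta(s_l)/\lambda_l,\qquad\dot\lambda_l=\beta'(s_l)-\theta^0_l\beta(s_l),
\end{equation}
where $\theta_l^0=\big(b''+\gamma_la''-a'^2/(6\gamma_l)\big)(s_l)/\lambda_l$. Set
\[
\theta_l=2\frac{f'(s_l)}{f(s_l)}-\theta_l^0,\qquad
\Xi(t)=\sum_l\mu_l\big(\theta_l(s_l-t)^2-4(s_l-t)\big).
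\]
The $\theta_l$ vary independently when the $t_j$ with $j\neq k$ move. Hence $\Xi$ has degree two, has distinct roots, and vanishes at no $t_k$.

\begin{lemma}\label{lem:int}
Let the $u_k$ be as in Lemma \ref{lem:jets}. Let $v_k$ be tangent vectors to $D$ with
\begin{equation}\label{eq:v}
v_kt_i=\delta_{ik}c_k,\qquad v_ka=0,\qquad v_kb=\beta_k=y_kf_k .
\end{equation}
Assume that, for each $k$, the numbers
\begin{equation}\label{eq:oct}
\frac{c_ib'(t_i)+\beta_i(t_i)}{t_{ik}^2}-\frac{12c_ib(t_i)}{t_{ik}^3}-(L_{u_k}a)(t_i)-v_k\Psi_i\qquad(i\neq k)
\end{equation}
are the values of an octic at the $t_i$. Then the following hold.
\begin{itemize}
\item[(i)] There is a polynomial $\ell$ of degree at most one with $y_k\Xi(t_k)=\ell(t_k)$ for all $k$.
\item[(ii)] Put
\[
N_k(t)=-5\ell'+5y_k\sum_l\mu_l\Big(\frac{\theta_l(s_l-t_k)^2-4(s_l-t_k)}{t-s_l}-\frac{(s_l-t_k)^2}{(t-s_l)^2}\Big).
\]
There is a unique polynomial $W$ of degree at most $20$ such that, at each $t_k$,
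\[
W=c_kJ+4af'V_k,\qquad W'=c_kJ'+4af''V_k+f'V_k^*,
\]
where $V_k=y_k-\frac15N_k$ and $V^*_k=4a'V_k-\frac85aN_k'-a'(7y_k-N_k)$.
\item[(iii)] If all $v_k$ vanish, then all $u_k$ are global.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $u_k=(e_i-e_k)/(t-t_k)^2$ at $t_i$. By \eqref{eq:12} applied to $f_k$, up to an octic we have
\[
v_k\Psi_i=c_k\Big(\frac{b'(t_i)}{t_{ik}^2}-\frac{12b(t_i)}{t_{ik}^3}\Big)+K_{\beta_k}(t_i,t_k)+(v_k\Phi)(t_i).
\]
In the formulas below, $e,c,\beta$ stand for $e_k,c_k,\beta_k$ and everything is evaluated at $t_k$. Let $A,B$ be the polynomials of degree at most $12$ such that, at each $t_k$,
\begin{equation}\label{eq:AB}
A=ea'-4e'a-cb'-\beta,\qquad B=8ea+12cb .
\end{equation}
Separate in \eqref{eq:oct} the terms involving $e_i,c_i,\beta_i$ from the others. The hypothesis then says that there is a rational function $G_k=O(t^8)$ with
\[
G_k(t_i)=A(t_i)/t_{ik}^2+B(t_i)/t_{ik}^3\qquad(i\neq k).
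\]
Its polar parts are $-v_k\Phi$ and
\begin{equation}\label{eq:polar}
\frac{8ea+12cb}{(t-t_k)^3}+\frac{9ea'+4e'a+11cb'+6\beta}{(t-t_k)^2}+\frac{5(ea''+e'a'+cb''+\beta')}{t-t_k}.
\end{equation}
The function $(t-t_k)^3G_k-(t-t_k)A-B$ vanishes at all thirteen points. So
\begin{equation}\label{eq:G}
(t-t_k)^3G_k=(t-t_k)A+B+f\tilde N_k,
\end{equation}
where $\tilde N_k$ has the polar parts of $-(t-t_k)^3v_k\Phi/f$ at the $s_l$, and no other pole. By \eqref{eq:var}, these are the polar parts displayed in the definition of $N_k$. Their residues add up to $5y_k\Xi(t_k)$.

The left side of \eqref{eq:G} is $O(t^{11})$. Let $A_{12}$ be the coefficient of $t^{12}$ in $A$. The coefficient of $t^{13}$ in \eqref{eq:G} gives $\tilde N_k(\infty)=-A_{12}$. That of $t^{12}$ shows that $5y_k\Xi(t_k)-A_{12}t_k$ is independent of $k$. This proves (i), with $5\ell'=A_{12}$, and shows that $\tilde N_k=N_k$.

Put $R=(B'+2A)/5$. Compare the $2$-jets of \eqref{eq:G} at $t_k$, using \eqref{eq:AB}, \eqref{eq:polar}, $\beta=y_kf'$ and $\beta'=y_kf''/2$. We obtain
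\begin{align*}
B'&=8ea'+8e'a+12cb'+f'(7y_k-N_k),\\
R&=2ea'+2cb'+f'V_k,\\
R'&=2ea''+2e'a'+2cb''+f''V_k-\tfrac25f'N_k'.
\end{align*}
In the $1$-jet of $W=4aR-a'B$ the terms in $e,e'$ cancel, and (ii) follows.

If all $v_k$ vanish, $W$ has thirteen double zeros, so $W=0$. As $a$ and $a'$ are coprime, $B=8a\tilde e$ with $\deg\tilde e\leq4$. By the formulas for $B$ and $B'$, the polynomials $\tilde e$ and $e_k$ have the same $1$-jet at $t_k$. Thus $u_k$ is given by the quadratic polynomial $(\tilde e-e_k)/(t-t_k)^2$.
\end{proof}

\subsection{Limits of symmetric systems}
We take $\T=\T_M(-\log D)$. From now on, $\zeta_k$ denotes $\zeta(\omega_k)$ for the basis of Lemma \ref{lem:per}.

\begin{lemma}\label{lem:lim}
Let $\zeta$ be regular and symmetric. Then $\zeta_k\log\e=O(\e^2)$, and the vectors $v_k=\bar\zeta_k$ satisfy the hypotheses of Lemma \ref{lem:int} for suitable $u_k$.
\end{lemma}

\begin{proof}
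Let $\rho_i-d\log\e$ and $\kappa_i$ be the forms \eqref{eq:GM} of $E_i$, so that
\begin{equation}\label{eq:rk}
\e^{-4}d(\e^4a_i)=4a_i\rho_i+6b_i\kappa_i,\qquad\e^{-6}d(\e^6b_i)=6b_i\rho_i-\tfrac43a_i^2\kappa_i .
\end{equation}
By \eqref{eq:GM}, the form $\Theta_{ij}=\langle\omega_i,\nabla\omega_j\rangle$ equals
\[
\textstyle\delta_{ij}\kappa_i+dP_{ij}+(\rho_i+\rho_j-2d\log\e)P_{ij}-\frac13\sum_na_n\kappa_nP_{in}P_{jn}.
\]
As logarithmic forms, we thus have $\Theta_{ii}=\kappa_i+O(\e^4)$ and, for $i\neq j$,
\begin{equation}\label{eq:Theta}
\e^{-2}\Theta_{ij}=\frac{\rho_i+\rho_j}{t_{ij}^2}-\frac{2\,dt_{ij}}{t_{ij}^3}-\frac{\e^2}3\sum_{n\neq i,j}\frac{a_n\kappa_n}{t_{in}^2t_{jn}^2}+O(\e^3).
\end{equation}
For $i\neq k$, symmetry gives
\begin{equation}\label{eq:kappa}
\kappa_i(\zeta_k)=\Theta_{ik}(\zeta_i)+O(\e^4)=O(\e^2).
\end{equation}
Define $1$-jets by
\[
u_{ki}=\zeta_kt_i,\qquad u'_{ki}=\rho_i(\zeta_k)+\frac{\e^2a_i\kappa_i(\zeta_i)}{3t_{ik}^2}.
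\]
For distinct $i,j,k$, the difference $\langle u_k,ij\rangle-\e^{-2}\Theta_{ij}(\zeta_k)$ is, modulo $\e^3$, the cyclic sum of $\e^2a_k\kappa_k(\zeta_k)/(3t_{ik}^2t_{jk}^2)$. So $\langle u_k,ij\rangle$ is symmetric modulo $\e^3$.

Consider the octic $\dot a_k=\zeta_ka+4a\,\zeta_k\log\e$. Differentiating Lemma \ref{lem:exp} gives, for $i\neq k$,
\begin{equation}\label{eq:tan}
4a_i\rho_i(\zeta_k)+6b_i\kappa_i(\zeta_k)=\dot a_k(t_i)+a'(t_i)u_{ki}+\e^{-4}\zeta_k(\e^6\Psi_i)+O(\e^3).
\end{equation}
Let $n\in\mathbb Q$ be the least order in $\e$ of all the $u_{ki}$, $u'_{ki}$, $\zeta_ka$ and $\zeta_k\log\e$. Suppose $n<2$. Then their coefficients of $\e^n$ satisfy $(L_{u_k}a+\dot a_k)(t_i)=0$. By Lemma \ref{lem:int}(iii), the leading coefficient of $u_k$ is global, and then $L_{u_k}a+\dot a_k=0$ to this order. But $a$ moves in a slice transversal to the four-dimensional space spanned by $a$ and the $L_ua$ with $u$ global. So all these coefficients vanish, a contradiction. Hence $n\geq2$.

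It follows that $\bar\zeta_k$ kills $a$ and, by \eqref{eq:rk}, it kills $t_i$ and $b(t_i)$ for $i\neq k$. So it has the form \eqref{eq:v}. Moreover, \eqref{eq:Theta} and \eqref{eq:kappa} show that the coefficient of $\e^2$ in $\kappa_i(\zeta_k)$ is $\rho_i(\zeta_i)/t_{ik}^2-2c_i/t_{ik}^3$. By \eqref{eq:rk}, on $D$ we have
\[
6b_i\rho_i(\zeta_i)-\tfrac43a_i^2\kappa_i(\zeta_i)=c_ib'(t_i)+\beta_i(t_i).
\]
The coefficient of $\e^2$ in \eqref{eq:tan} is therefore the condition on \eqref{eq:oct}, for the jets $(\e^{-2}u_k)_{|D}$.
\end{proof}

\subsection{Conclusion}
Moving the $k$-th tail corresponds to the differential $dz$ on it, so $\bar\xi_k=\partial_k:=\partial/\partial t_k$. By Lemma \ref{lem:lim}, we may apply Lemma \ref{lem:spec}, with $I$ the set of all indices and $q$ an equation of $\K^0$. On $D$, the $k$-th normalized differential differs from $\omega_k$ by a function of $(a(t_k),b(t_k))$. This function is killed by $\bar\zeta_j$ and $\partial_j$ for $j\neq k$, so our change of basis does not affect (A) and (B).

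It is thus enough to prove the following: \emph{if vector fields $v_k$ on $D$ as in Lemma \ref{lem:int} satisfy {\rm (A)} or {\rm (B)}, then all $y_k$ vanish and all $c_k$ are equal.}

Apply (A) or (B) to $t_k$ and to $b$. In the latter identity, divide by $f$ and take the residue at $t_k$. For $j\neq k$ we find
\begin{align}
v_jc_k&=\nu_jc_k,&(v_j-\nu_j)y_k&=\frac{c_jy_k-c_ky_j}{t_{kj}}&&\text{in case (A)},\label{eq:A}\\
\partial_jc_k&=\nu_j,&\partial_jy_k&=\frac{y_k-y_j}{t_{kj}}&&\text{in case (B)}.\label{eq:B}
\end{align}
By Lemma \ref{lem:int}(i), $y_k=Y(t_k)$, where $Y=\ell/\Xi$ vanishes at infinity and has at most two poles, which are simple. Vector fields act on rational functions of $t$ through their coefficients.

\medskip
\noindent Step 1: $Y=0$ in case (A). Suppose $Y\neq0$, and let $r$ be a pole of $Y$. In this step, $j$ runs over the indices with $y_j\neq0$, of which there are at least twelve. By \eqref{eq:A}, $c_k=\Lambda(t_k)$ for all $k$, where
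\[
\Lambda=\big(c_jY-(t-t_j)(v_j-\nu_j)Y\big)/y_j .
\]
This function is finite at infinity and has at most double poles at the poles of $Y$. So it does not depend on $j$. The function $(v_j-\nu_j)\Lambda$ has at most six poles, and it has twelve zeros by \eqref{eq:A}. Hence $v_j\Lambda=\nu_j\Lambda$.

If $v_jr\neq0$, then $\Lambda$ has a double pole at $r$ and $v_j\Lambda$ has a triple pole, which is impossible. So $v_j$ kills all poles of $Y$, and $\Lambda$ has only simple poles. Since $v_js_l\neq0$ by \eqref{eq:var}, no $s_l$ is a pole of $Y$.

Differentiating $\Xi(r)=0$ now gives
\begin{equation}\label{eq:Xi}
\textstyle\sum_l\mu_l\big((s_l-r)^2v_j\theta_l+(2\theta_l(s_l-r)-4)\,v_js_l\big)=0 .
\end{equation}
Here $v_j\theta_l$ is the sum of $2c_j/(s_l-t_j)^2-\beta_j''(s_l)/\lambda_l$ and a linear combination of $\beta_j(s_l)$ and $\beta_j'(s_l)$, with coefficients independent of $j$. Substitute $c_j=\Lambda(t_j)$ and $\beta_j(s)=Y(t_j)f(s)/(s-t_j)$. The left side of \eqref{eq:Xi} becomes the value at $t_j$ of a rational function independent of $j$. It has at most simple poles at the poles of $Y$, at most triple poles at the $s_l$, and no others. Having twelve zeros and at most eight poles, it vanishes identically.

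Its coefficient of $(t-s_l)^{-3}$ is a nonzero multiple of $Y(s_l)$. So $Y(s_l)=0$ for all $l$. With two trees, $\ell=Y\Xi$ vanishes at $s_1$ and $s_2$. With one tree we have $\Xi(s_1)=0$, so $\ell$ vanishes twice at $s_1$. In both cases $\ell=0$, a contradiction.

\medskip
\noindent Step 2: $Y=0$ in case (B). Suppose $Y\neq0$. By \eqref{eq:B}, the identity
\begin{equation}\label{eq:Y}
\partial_jY=\big(Y-Y(t_j)\big)/(t-t_j)
\end{equation}
holds at twelve points, hence everywhere. The right side has simple poles, so any pole $r$ of $Y$ satisfies $\partial_jr=0$. Differentiating $\Xi(r)=0$ gives
\[
\textstyle\sum_l\mu_l(s_l-r)^2/(s_l-t_j)^2=0\quad\text{for all }j,
\]
whence $r=s_l$ for all $l$. So there is only one tree, and we drop the index $l$. Thus $Y=h/\big(f(s)(t-s)\big)$ for a function $h\neq0$ on $D$, and $\partial_jh=0$ by \eqref{eq:Y}.

The formulas of Lemma \ref{lem:int}(ii) now give $N_k(t_k)=15\mu y_k$ and $N'_k(t_k)=-5\mu y_k\big(\theta+2/(t_k-s)\big)$. So $V_k$ and $V_k^*$ are the values at $t_k$ of
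\[
V=(1-3\mu)Y,\qquad V^*=\Big((3\mu-3)a'+8\mu a\Big(\theta+\frac2{t-s}\Big)\Big)Y .
\]
Fix $j$ and put $Q=(t-t_j)^2$. Apply the residue theorem first to $WQ/f^2$, and then to $(4aVQ'+V^*Q)/f$. Using $\theta=2f'(s)/f(s)-\theta^0$, we get
\begin{align*}
\sum_{k\neq j}c_k\Res_{t_k}\frac J{f_j^2}&=\Res_s\frac{4aVQ'+V^*Q}f\\
&=\frac h{f_j(s)^2}\Big(\frac{8(1+\mu)a(s)}{s-t_j}+(19\mu-3)a'(s)-8\mu\theta^0a(s)\Big).
\end{align*}
By \eqref{eq:B}, the derivative of the left side in $t_j$ is $\nu_j$ times the sum of all residues of $J/f_j^2$, which is zero. Hence $(1+\mu)a(s)h=0$. This contradicts \eqref{eq:node} and \eqref{eq:mu}.

\medskip
\noindent Step 3: the $c_k$ are equal. Since $Y=0$, the $v_j$ kill $a$ and $b$, and the $N_k$ vanish. By Lemma \ref{lem:int}(ii), the function $W/J$ has value $c_k$ and derivative zero at $t_k$. Consider the polynomial $v_jW-\nu_jW$ in case (A), or $\partial_jW-\nu_jJ$ in case (B). By \eqref{eq:A} or \eqref{eq:B}, it has twelve double zeros. Its degree is at most $20$, so it vanishes.

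Suppose that $W/J$ is not constant in $t$. Then its critical points, among them $t_j$, are killed by $v_j$ in case (A) and by $\partial_j$ in case (B). The latter is absurd. The former gives $c_j=0$ for all $j$, whence $W=0$, again a contradiction. So $W/J$ is constant in $t$ and all $c_k$ are equal. This proves Proposition \ref{prop:key}.\qed

\end{document}
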